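\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theequation}{\alph{equation}}
\title{The affine Stein--Tomas theorem for orbits of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Stein--Tomas inequality with respect to affine surface measure, at the endpoint and without any cut-off, for every hypersurface of $\R^N$ with non-zero curvature which is an orbit of a linear algebraic group. The hypersurface need not be convex and the group need not be reductive. When the group preserves volume we determine all exponents for which an $L^2$ restriction estimate holds. In particular, the Fourier transform maps $L^p(\mathrm M_n(\R))$ to $L^2(\mathrm{SL}_n(\R))$ if and only if $\frac{2n}{n+1}\leq p\leq \frac{2(n^2+1)}{n^2+3}$.
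\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
P. Tomas and E. M. Stein proved that the Fourier transform of a function in $L^p(\R^N)$ has an $L^2$ restriction to any compact piece of a hypersurface $S$ whose Gaussian curvature $K$ does not vanish, provided that
\[1\leq p\leq p_N:=\frac{2(N+1)}{N+3};\]
see \cite{tomas} and \cite{stein93}. R. Strichartz \cite{strichartz} then treated entire quadrics, of any signature, and found the exact range of exponents for each of them. On a general hypersurface the curvature may degenerate, at finite distance or at infinity. One compensates for this by using the \emph{affine surface measure} $\sigma_{\mathrm{aff}}=|K|^{1/(N+1)}\dd S$, for which the inequality
\begin{equation}\label{eq-AST}
\int_S|\widehat f|^2\dd\sigma_{\mathrm{aff}}\leq C\|f\|_{p_N}^2
\end{equation}
is unchanged by affine transformations. The affine Stein--Tomas problem asks whether \eqref{eq-AST} holds on every algebraic hypersurface. We solve it here, in every dimension, for the hypersurfaces which are orbits of linear algebraic groups. The spheres and hyperboloids of \cite{strichartz} correspond to the orthogonal groups.

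The use of affine measure goes back to the theorem of P. Sj\"olin on convex plane curves \cite{sjolin}. C. Kenig, G. Ponce and L. Vega \cite{kpv} introduced the corresponding weights for dispersive equations. In $\R^3$, the inequality \eqref{eq-AST} was proved for graphs of homogeneous polynomials by A. Carbery, C. Kenig and S. Ziesler \cite{ckz}, and with an arbitrarily small loss for compact smooth surfaces by J. Li \cite{li}. In higher dimension, D. Oberlin \cite{oberlin} obtained a uniform estimate of restricted type at $p=4/3$, and B. Stovall \cite{stovall} treated a class of convex polynomial hypersurfaces of revolution. For orbits of \emph{compact} groups, in higher codimension, see G. Mockenhaupt \cite{mockenhaupt} and the recent work of P. Harris, J. Hou and X. Huang \cite{hhh}.

One hopes that \eqref{eq-AST} holds with a constant depending only on $N$ and on the degree of $S$. We do not prove this. Our argument needs the group, our constants depend on $S$, and we say nothing about hypersurfaces that are not orbits.

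\subsection{}
The mechanism is already visible for the hypersurface $|\det\xi|=1$ in the space of real $n\times n$ matrices, where $N=n^2$. The Fourier transform of $|\det\xi|^s$ is $c(s)|\det x|^{-s-n}$, with
\[c(s)=2^{n(s+n)}\pi^{n^2/2}\prod_{j=1}^n\frac{\Gamma\left(\frac{s+j}2\right)}{\Gamma\left(\frac{1-s-j}2\right)}\]
(cf.\ \cite{stein67}). Hence $|\det|^s$ is bounded on the line $\Re s=0$, and its Fourier transform is bounded on the line $\Re s=-n$ away from the poles of $c$. On the latter line Stirling's formula shows that $c(-n+i\tau)$ has size $|\tau|^{-N/2}$, and phase $n\tau\log|\tau|$ up to a linear term and bounded terms.

Now for $0<\theta<1/n$ one has
\[2\pi\,\delta(\log|\det\xi|)=\int_\R|\det\xi|^{-n\theta+i\tau}\dd\tau .\]
Replace $\theta$ in the exponent by a complex variable $z$, and insert the factor $|\tau|^{z/\theta-1}$ for $|\tau|\geq1$. For $\Re z=0$ one gets an oscillatory integral with amplitude $|\tau|^{-1}$. For $\Re z=1$ the Fourier transform is an oscillatory integral with amplitude $|\tau|^{1/\theta-1-N/2}$ and with a phase whose second derivative is $n/\tau$. Van der Corput's lemma controls it when $\theta\geq 2/(N+1)$, which is the Stein--Tomas condition.

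Between the two lines lie poles of $|\det|^s$. We cancel them with a polynomial in $(z,\tau)$, which we divide by its value at $z=\theta$. This leaves the measure unchanged and is harmless for large $\tau$. The only constraint is that $-n\theta$ should not lie beyond the first pole.

\subsection{}\label{ss-orbit}
Let $N\geq2$. By an \emph{orbit hypersurface} we mean an orbit of dimension $N-1$ in $\R^N$ of the identity component $H$ of $\bH(\R)$, where $\bH\subset\mathrm{GL}_N(\C)$ is a connected algebraic group defined over $\R$. Its curvature vanishes either everywhere or nowhere. In the second case we call it \emph{non-degenerate}. The next two statements follow from our main result, Theorem \ref{main-theorem}.

\begin{theo}\label{intro-orbit}
The inequality \eqref{eq-AST} holds on every non-degenerate orbit hypersurface of $\R^N$.
\end{theo}

\begin{theo}\label{intro-SL}
Let $n\geq2$ and $1\leq p<2$, and let $\mathrm dg$ be a Haar measure on $\mathrm{SL}_n(\R)$. The inequality
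\[\int_{\mathrm{SL}_n(\R)}|\widehat f(g)|^2\dd g\leq C\|f\|^2_{L^p(\mathrm M_n(\R))}\]
holds if and only if $\frac{2n}{n+1}\leq p\leq\frac{2(n^2+1)}{n^2+3}$.
\end{theo}

For $n=2$ this is the range $4/3\leq p\leq10/7$ found by Strichartz. More generally, when $H$ preserves volume we show that the only obstructions are small caps and balls centered at the origin.

\subsection{}
Adjoining the homotheties to $H$ produces a group with an open orbit, that is, a prehomogeneous vector space in the sense of M. Sato. The formula for $|\det|^s$ is then replaced by the local functional equation of that theory, due to M. Sato and T. Shintani \cite{satoshintani} and extended by F. Sato \cite{fsato} and A. Gyoja \cite{gyoja}. We need it for a group which may not be reductive and a singular set which may not be a hypersurface, so we give a proof in Section \ref{sec-powers}, adapting the finite order argument of \cite{satoshintani}. The interpolation scheme is that of Stein and Strichartz. Fourier transforms of powers of a determinant were used for restriction to manifolds of higher codimension by L. De Carli and A. Iosevich \cite{decarli}.

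Two further facts let us avoid any classification. The first pole always lies strictly beyond the Stein--Tomas exponent, by a comparison of volumes on the two sides of a Legendre transform (Proposition \ref{prop-threshold}). And the coefficients of the functional equation, although not explicit, always behave like $c(s)$ above (Proposition \ref{prop-asymptotics}).

\section{The setting}

\subsection{Conventions}
We set $\widehat f(x)=\int e^{-ix\cdot\xi}f(\xi)\dd\xi$ and $D=-i\partial$. We write $\langle y\rangle=1+|y|$, and $B_\rho$ for the ball of radius $\rho$ centered at the origin. For a Schwartz function $g$ we set $\|g\|_{(A)}=\max_{|\alpha|\leq A}\sup\langle\xi\rangle^A|\partial^\alpha g|$. The constants $A$ and $C$ may change from line to line.

Let $0<\theta\leq1$. We say that a positive measure $\mu$ on $\R^N$ \emph{satisfies} $(\mathrm R_\theta)$ if
\[\int|\widehat f|^2\dd\mu\leq C\|f\|^2_{2/(1+\theta)}\]
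for all Schwartz functions $f$. The exponent $p_N$ corresponds to
\[\theta_N:=\frac2{N+1}.\]

\subsection{Open orbits}\label{ss-open}
Let $\bG\subset\mathrm{GL}_N(\C)$ be a connected algebraic group defined over $\R$ which contains the homotheties and has a dense, hence Zariski-open, orbit $\bO\subset\C^N$. The identity component $G$ of $\bG(\R)$ is Zariski-dense in $\bG$. Its orbits in $\bO(\R)=\bO\cap\R^N$ are open, so they are the connected components of $\bO(\R)$; there are finitely many of them.

A \emph{relative invariant} is a non-zero rational function which every element of $\bG$ multiplies by a constant. It is homogeneous and has neither zeros nor poles on $\bO$. Let $P_0=P_1\cdots P_l$ be a reduced real equation for the union of the components of codimension one of $\C^N\setminus\bO$, with each $P_i$ irreducible over $\R$. As $\bG$ is connected, $P_i(g\xi)=\nu_i(g)P_i(\xi)$ for some character $\nu_i$, which is positive on $G$. By considering its divisor one sees that every real relative invariant is a constant times a Laurent monomial in $P_1,\ldots,P_l$.

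The complement of $\bO(\R)$ in $\{\xi\in\R^N:P_0(\xi)\neq0\}$ has dimension at most $N-2$. Therefore each component of the latter set contains exactly one component of $\bO(\R)$, as a dense subset of full measure.

\begin{defi}
A \emph{regular datum} consists of a group $\bG$ as above, a component $\Omega$ of $\bO(\R)$, and a function $\phi=\sum m_i\log|P_i|$ with $m\in\R^l$, such that $\sum m_i\deg P_i=1$ and such that the determinant of the Hessian matrix $\phi''$ is not identically zero.
\end{defi}

\subsection{}\label{ss-measures}
Let $\phi=\sum m_i\log|P_i|$ with $\sum m_i\deg P_i=1$. Then $\phi(t\xi)=\phi(\xi)+\log|t|$, whence
\begin{equation}\label{eq-euler}
\xi\cdot\nabla\phi(\xi)=1\quad\text{and}\quad\phi''(\xi)\xi=-\nabla\phi(\xi).
\end{equation}
Thus $S=\{\xi\in\Omega:\phi(\xi)=0\}$ is a smooth hypersurface. Its curvature is given by
\begin{equation}\label{eq-curvature}
|K|\,|\nabla\phi|^{N+1}=\left|\det\begin{pmatrix}\phi''&\nabla\phi\\{}^t\nabla\phi&0\end{pmatrix}\right|=|\det\phi''|.
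\end{equation}
For the last equality, add to the last column the combination of the others with coefficients $\xi_1,\ldots,\xi_N$, and use \eqref{eq-euler}.

Assume that $(\bG,\Omega,\phi)$ is a regular datum. Then $\det\phi''$ is a relative invariant with character $\det^{-2}$. Hence $|\det\phi''|^{1/2}$ is proportional to
\[w=\prod|P_i|^{-\kappa_i}\]
for some $\kappa\in\R^l$, and $\prod\nu_i^{\kappa_i}=\det$ on $G$. The function $w$ is homogeneous of degree $-N$. We set
\[\sigma_\theta=w^\theta\,\frac{\mathrm dS}{|\nabla\phi|},\qquad
\theta_+=\sup\Bigl\{\theta\geq0:\int_{\Omega\cap B_1}w^\theta<\infty\Bigr\}.\]
Homogeneity gives $\theta_+\leq1$. By \eqref{eq-curvature}, \emph{the measure $\sigma_{\theta_N}$ is proportional to the affine surface measure of $S$.}

We call the datum \emph{unimodular} if $\kappa=Nm$, that is, if $w=e^{-N\phi}$. In that case $\sigma_\theta$ does not depend on $\theta$, and we denote it by $\sigma$.

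\begin{lemm}\label{lem-orbit}
Every non-degenerate orbit hypersurface is the hypersurface $S$ attached to some regular datum. If $H\subset\mathrm{SL}_N(\R)$, this datum is unimodular.
\end{lemm}

\begin{proof}
Let $S=H\xi_0$, with the notation of \ref{ss-orbit}. If the radial vector field were tangent to $S$ at $\xi_0$, it would be tangent everywhere. Then $S$ would be locally a cone, and its curvature would vanish. So $\bG=\C^\times\bH$ has a dense orbit $\bO$, we have $G=\R_{>0}H$, and $\Omega=\R_{>0}S$ is a component of $\bO(\R)$.

The orbits of $\bH$ in $\bO$ are homothetic to $\bH\xi_0$, so none is dense. By Rosenlicht's theorem \cite{rosenlicht}, there is a non-constant $\bH$-invariant rational function $F_1/F_2$, with $F_1$ and $F_2$ coprime polynomials. Both are multiplied by the same character of $\bH$, and so are their homogeneous components. If all these components had the same degree, $F_1/F_2$ would be $\bG$-invariant, hence constant. So the quotient of two of them is an $\bH$-invariant function $F$, homogeneous of degree $d\neq0$. Multiplying $F$ by its conjugate, we may assume it is real.

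By \ref{ss-open}, $F$ is proportional to some $\prod P_i^{n_i}$. Set $m_i=n_i/d$, and rescale one of the $P_i$ so that $\phi(\xi_0)=0$. Then $S=\Omega\cap\{\phi=0\}$, and $\det\phi''\neq0$ on $S$ by \eqref{eq-curvature}.

If $H\subset\mathrm{SL}_N(\R)$, then $we^{N\phi}$ is $G$-invariant, hence constant on $\Omega$. As the forms $\mathrm dP_i/P_i$ are linearly independent, $\kappa=Nm$.
\end{proof}

\section{The Legendre transform}

\subsection{}
Until the end of Section \ref{sec-asymptotics} we fix a regular datum. We set $g^*={}^tg^{-1}$, and we regard $\gamma=\nabla\phi=\sum m_i\nabla P_i/P_i$ as a morphism from $\bO$ to $\C^N$. It is dominant and satisfies $\gamma(g\xi)=g^*\gamma(\xi)$. Hence $\bO^*=\gamma(\bO)$ is a dense orbit of the dual action, to which \ref{ss-open} also applies. For integral exponents the next lemma is classical, see \cite{kimura}, Theorem 2.16.

\begin{lemm}\label{lem-legendre}
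The map $\gamma\colon\bO\to\bO^*$ is an isomorphism defined over $\R$. If we set $Q_i=P_i\circ\gamma^{-1}$ and $\psi=\sum m_i\log|Q_i|$, then $\gamma^{-1}=-\nabla\psi$.
\end{lemm}

\begin{proof}
Let $e$ be the degree of $\gamma$. Define $Q_i$ provisionally as the norm of $P_i$, so that $Q_i(x)=\prod_{\gamma(\xi)=x}P_i(\xi)$ for generic $x$. This is a real rational function, and $Q_i(g^*x)=\nu_i(g)^eQ_i(x)$. So $Q_i$ is invertible on $\bO^*$, and $(Q_i\circ\gamma)/P_i^e$ is invariant, hence constant. Set $\gamma'=e^{-1}\sum m_i\nabla Q_i/Q_i$. The chain rule and \eqref{eq-euler} give
\[\phi''(\xi)\,\gamma'(\gamma(\xi))=\gamma(\xi)=-\phi''(\xi)\xi .\]
Thus $-\gamma'$ is a left inverse of the surjective morphism $\gamma$. It follows that $\gamma$ is an isomorphism, that $e=1$, and that $Q_i\circ\gamma=P_i$.
\end{proof}

\begin{prop}\label{prop-threshold}
One has $\theta_+\geq2/N$. In particular $\theta_+>\theta_N$.
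\end{prop}

\begin{proof}
Let $F$ be a non-zero polynomial of degree $d$. On almost every line parallel to the $j$-th axis, $\partial_jF/F$ is a sum of at most $d$ terms $1/(\xi_j-t_k)$ with $t_k\in\C$. So its modulus is at least $\lambda$ only on a set of length at most $2d^2/\lambda$. By Fubini's theorem,
\begin{equation}\label{eq-weak}
\mathrm{Vol}(B_2\cap\{|\nabla\phi|\geq\lambda\})+\mathrm{Vol}(B_2\cap\{|\nabla\psi|\geq\lambda\})\leq C/\lambda\qquad(\lambda>0).
\end{equation}

By \eqref{eq-euler} we have $|\xi||\gamma(\xi)|\geq1$. Hence the part of $\bO(\R)$ where $1\leq|\xi|\leq2$ is the union, over $\lambda=1,2,4,\ldots$, of its subsets $E_\lambda$ defined by $\lambda\leq|\xi||\gamma(\xi)|<2\lambda$. The first term of \eqref{eq-weak} gives $\mathrm{Vol}(E_\lambda)\leq C/\lambda$.

If $\xi\in E_\lambda$ and $x=\gamma(\xi)/\lambda$, then $|x|\leq2$, and $|\nabla\psi(x)|=\lambda|\xi|\geq\lambda$ by Lemma \ref{lem-legendre}. Since $\gamma$ is injective and its Jacobian is proportional to $w^2$ in absolute value, the second term of \eqref{eq-weak} gives
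\[\int_{E_\lambda}w^2=C\,\mathrm{Vol}(\gamma(E_\lambda))\leq C\lambda^{N-1}.\]
By H\"older's inequality,
\[\int_{E_\lambda}w^\theta\leq C\lambda^{(N-1)\theta/2}\lambda^{-(1-\theta/2)}=C\lambda^{N\theta/2-1}.\]
These bounds are summable if $\theta<2/N$. As then $\theta<1$, homogeneity shows that $w^\theta$ is integrable on $B_1$.
\end{proof}

\section{Complex powers and their Fourier transforms}\label{sec-powers}

\subsection{}
For $s\in\C^l$ we write $|P|^s=\prod_{i=1}^l|P_i|^{s_i}$, and likewise $|Q|^s$ and $\nu^s$. We set
\[u_s=\mathbf 1_\Omega\,|P|^s .\]
Small negative powers of a non-zero polynomial are locally integrable. Hence, by H\"older's inequality, the interior of the set of those $s$ for which $u_s$ is locally integrable is a convex tube containing $-\theta\kappa$ for $0\leq\theta<\theta_+$. On it, $u_s$ is a holomorphic family of tempered distributions. Its continuation is due to Atiyah \cite{atiyah} and Bernstein--Gelfand \cite{bg}. We recall the proof because we need a bound.

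\begin{prop}\label{prop-continuation}
For every $M>0$ there is a product $\Lambda(s)$ of factors $L(s)+k$, with $L$ a real linear form and $k$ a positive integer, such that $\Lambda(s)u_s$ extends holomorphically to the tube $|\Re s|<M$ and satisfies there
\[|\langle\Lambda(s)u_s,g\rangle|\leq C\langle s\rangle^A\|g\|_{(A)}.\]
\end{prop}

\begin{proof}
Assume first that $g$ is supported in $B_2$. By Hironaka's theorem there is a proper analytic map $\pi$ from a manifold to $\R^N$, which is an isomorphism over $\{P_0\neq0\}$, such that in suitable cubical charts each $P_i\circ\pi$ is a monomial times a unit $a_i$. Each open orthant of such a chart is mapped into one component of $\{P_0\neq0\}$, and the Jacobian of $\pi$ has constant sign on it. In view of \ref{ss-open}, $\langle u_s,g\rangle$ is therefore a finite sum of integrals
\[\int_{\R_{>0}^N}\prod_jy_j^{L_j(s)}\prod_i|a_i(y)|^{s_i}\,\beta(y)\,g(\pi(y))\dd y,\]
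where the $L_j$ are real linear forms and $\beta$ is smooth with compact support. Integrating by parts sufficiently many times in each variable yields the continuation and the bound.

For general $g$, use a dyadic partition of unity and the identity
\[\langle u_s,g(t\,\cdot)\rangle=t^{-N-\sum s_i\deg P_i}\langle u_s,g\rangle\qquad(t>0).\qedhere\]
\end{proof}

\begin{lemm}\label{lem-bernstein}
Let $F$ be a non-zero polynomial on $\R^N$. There exist a non-zero $b\in\C[s]$ and a differential operator $\mathscr E$ with coefficients in $\C[s,\xi]$ such that $\mathscr E\,F(D)u_s=b(s)u_s$.
\end{lemm}

\begin{proof}
We first compute with the formal symbol $P^s=\prod_{i=1}^lP_i^{s_i}$, and we set $\underline1=(1,\ldots,1)$. We use the Bernstein--Sato equation in several variables \cite{sabbah}: there is a differential operator with coefficients in $\C[s,\xi]$ which sends $P^{s+\underline1}$ to $b_0(s)P^s$, for some non-zero polynomial $b_0$.

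Let $k=\deg F$. Then $F(D)P^s=a(s,\xi)P^{s-k\underline1}$ for some polynomial $a$. For $s=tm$, the quotient $P^{-s}F(D)P^s$ is a polynomial in $t$. Its coefficient of degree $k$ is the value at $-i\gamma(\xi)$ of the leading form of $F$. Since $\gamma$ is dominant, $a\neq0$.

Choose $\alpha$ such that $\partial_\xi^\alpha a$ is a non-zero element $a_0$ of $\C[s]$. The operator
\[P^{s+|\alpha|\underline1}\circ\partial^\alpha\circ P^{-s+k\underline1}\]
has coefficients in $\C[s,\xi]$, and it sends $F(D)P^s$ to $a_0(s)P^{s+|\alpha|\underline1}$. Applying the Bernstein--Sato equation $|\alpha|$ times gives the required identity for $P^s$.

When all $\Re s_i$ are large, $u_s$ coincides almost everywhere with a function which is as differentiable as we wish, and it satisfies the same identity. We conclude by analytic continuation.
\end{proof}

\subsection{}\label{ss-coefficients}
Let $\Omega_1^*,\ldots,\Omega_J^*$ be the components of $\bO^*(\R)$. For $g\in G$ we have $u_s(g\xi)=\nu^s(g)u_s(\xi)$, and $\det g=\nu^\kappa(g)$. Hence
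\[\widehat{u_s}(g^*x)=\nu^{s+\kappa}(g)\,\widehat{u_s}(x).\]
So $|Q|^{-s-\kappa}\widehat{u_s}$ is a $G$-invariant distribution on the open orbit $\Omega_j^*$, and is therefore a constant $c_j(s)$. We fix $\beta_j\in\mathscr C_c^\infty(\Omega_j^*)$ with integral $1$. Then
\begin{equation}\label{eq-cj}
c_j(s)=\langle\widehat{u_s},\beta_j|Q|^{-s-\kappa}\rangle,
\end{equation}
so $c_j$ is meromorphic. The next proposition says that nothing is carried by the complement of $\bO^*(\R)$.

\begin{prop}\label{prop-functional}
There is $\delta>0$ such that, for $|\Re s+\kappa|<\delta$, the function $|Q|^{s+\kappa}$ is locally integrable on $\R^N$ and
\[\widehat{u_s}=\sum_jc_j(s)\,\mathbf 1_{\Omega_j^*}\,|Q|^{s+\kappa}\]
as meromorphic families of tempered distributions.
\end{prop}

\begin{proof}
Let $R$ be a real equation for the part of codimension one of $\C^N\setminus\bO^*$. By \ref{ss-open}, each $Q_i$ is proportional to a Laurent monomial in the irreducible factors of $R$. Also $R\circ\gamma$ is a relative invariant, so $|R|$ is proportional to $|Q|^r$ for some $r\in\mathbf Z^l$.

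Choose $\delta$ so small that $|Q|^a$ is locally integrable for $|a|<\delta$, and consider the convex open tube
\[\mathscr T=\{s\in\C^l:|\Re s+\kappa-kr|<\delta\ \text{ for some real }k\geq0\}.\]
On $\mathscr T$, the right-hand side $v_s$ of the formula is a meromorphic family of locally integrable homogeneous functions. The difference $\Delta_s=\widehat{u_s}-v_s$ is supported in the proper algebraic subset $Z=\R^N\setminus\bO^*(\R)$.

When $s$ stays in a small ball avoiding the poles, the order of $\Delta_s$ is bounded. If $F$ is a high enough power of a non-zero polynomial vanishing on $Z$, then $F\Delta_s=0$ for those $s$ (\cite{hormander}, Theorem 2.3.3). By analytic continuation, $F\Delta_s=0$ on the whole of $\mathscr T$.

Apply Lemma \ref{lem-bernstein} to $F$ and take Fourier transforms. We get a differential operator $\mathscr E'$ with coefficients in $\C[s,x]$, of some order $n$, such that
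\[\mathscr E'(F\widehat{u_s})=b(s)\widehat{u_s}.\]
In particular $\mathscr E'(Fv_s)=b(s)v_s$ on $\bO^*(\R)$.

By the last remark of \ref{ss-open}, $v_s$ extends analytically to $\{R\neq0\}$. Suppose that $|\Re s+\kappa-kr|<\delta$. On each component of $\{R\neq0\}$, the function $v_s$ is a constant times $|R|^k|Q|^{s+\kappa-kr}$. The derivatives of order at most $n$ of the last factor are $O(|R|^{-A})$ on bounded sets, with $A$ independent of $k$. Hence for $k$ large, $v_s$ extends to a function of class $\mathscr C^n$ on $\R^N$, and the equation $\mathscr E'(Fv_s)=b(s)v_s$ holds everywhere by continuity. For such $s$,
\[b(s)\Delta_s=\mathscr E'(F\Delta_s)=0 .\]
So $\Delta_s$ vanishes on a non-empty open subset of $\mathscr T$, hence on $\mathscr T$.
\end{proof}

\section{Asymptotics of the coefficients}\label{sec-asymptotics}

\subsection{}
We now restrict to the parameters $s(z,\tau)=-z\kappa+i\tau m$, for which
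\[u_{s(z,\tau)}=\mathbf 1_\Omega\,w^ze^{i\tau\phi}.\]
We call \emph{denominator} a non-zero polynomial $\Lambda(z,\tau)$ with the following two properties:
\begin{itemize}
\item[$\diamond$] it is a product of factors $a+bz+ic\tau$ with $a,b,c$ real;
\item[$\diamond$] the family $U(z,\tau)=\Lambda(z,\tau)u_{s(z,\tau)}$ is holomorphic on the tube $\{|\Re z|<2,\ |\Im\tau|<1\}$, and satisfies there
\begin{equation}\label{eq-growth}
|\langle U(z,\tau),g\rangle|\leq C\langle z\rangle^A\langle\tau\rangle^A\|g\|_{(A)}.
\end{equation}
\end{itemize}

\begin{lemm}\label{lem-denominator}
\textup{(1)} For $0<\theta<\theta_+$ there is a denominator with $\Lambda(\theta,0)\neq0$.

\textup{(2)} Assume that the datum is unimodular and that $\int_{\Omega\cap B_1}w^{\theta_+-\delta}=O(1/\delta)$ as $\delta\to0^+$. Set $\lambda=-Nz+i\tau$. There is a denominator of the form $(\lambda+N\theta_+)\Lambda_1(\lambda)$, where the roots of $\Lambda_1$ are real and lie outside $[-N\theta_+,0]$.
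\end{lemm}

\begin{proof}
Proposition \ref{prop-continuation} provides a denominator, non-zero at $(0,0)$, which works on as wide a tube as we wish. Suppose that $U$ vanishes on a non-empty open subset of the zero locus of one of the factors. This locus meets the tube in a convex set, so $U$ vanishes on all of it and we can divide by the factor. By Cauchy's formula, \eqref{eq-growth} persists on any narrower tube.

This allows us to remove one by one the factors vanishing at a given point $(\theta,0)$ with $0\leq\theta<\theta_+$, since $u_{s(z,\tau)}$ is holomorphic near such a point. This proves (1).

In case (2) we have $s(z,\tau)=\lambda m$, so everything depends only on $\lambda$. We remove the roots in $(-N\theta_+,0]$ as above. The hypothesis shows that $u_{\lambda m}$ has at most a simple pole at $\lambda=-N\theta_+$. So we can arrange that the factor $\lambda+N\theta_+$ occurs exactly once.
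\end{proof}

\subsection{}\label{ss-Cj}
Fix a denominator. Set $w^*=|Q|^{-\kappa}$, and for real $y$ and $\tau$ set
\[C_j(y,\tau)=\bigl\langle\widehat U(1+iy,\tau),\,\beta_j\,(w^*)^{-iy}e^{-i\tau\psi}\bigr\rangle.\]
By Proposition \ref{prop-functional} and \eqref{eq-cj},
\begin{equation}\label{eq-Uhat}
\widehat U(1+iy,\tau)=\sum_jC_j(y,\tau)\,\mathbf 1_{\Omega_j^*}\,(w^*)^{iy}e^{i\tau\psi}.
\end{equation}
This holds first for $(y,\tau)$ outside a proper algebraic subset, and then everywhere by continuity. By \eqref{eq-growth} and Cauchy's formula, $C_j$ and $\partial_\tau C_j$ are $O(\langle y\rangle^A)$ for $|\tau|\leq1$.

\begin{prop}\label{prop-asymptotics}
Write $\tau=\epsilon T$ with $\epsilon=\pm1$ and $T\geq1$. There are bounded functions $a_{j,\epsilon}(y)$ such that
\begin{multline*}
C_j(y,\tau)=\Lambda(1+iy,\tau)\,a_{j,\epsilon}(y)\,T^{-N/2-iNy}\,e^{i\tau(\log T-1)}\\
+O\bigl(\langle y\rangle^A\,(1+|\Lambda(1+iy,\tau)|)\,T^{-N/2-1}\bigr).
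\end{multline*}
\end{prop}

\begin{proof}
The distribution $U=U(1+iy,\tau)$ is homogeneous of degree $-N-iNy+i\tau$. Moving the Fourier transform to the test function and dilating by $T$, we get
\[C_j(y,\tau)=T^{-iNy+i\tau}\langle U,I\rangle,\]
where
\[I(\eta)=\int e^{-i\tau(\epsilon x\cdot\eta+\psi(x))}\beta_j(x)\,w^*(x)^{-iy}\dd x .\]
By Lemma \ref{lem-legendre}, the gradient of the phase $\epsilon x\cdot\eta+\psi(x)$ is $\epsilon\eta-\gamma^{-1}(x)$. The set $E=\gamma^{-1}(\operatorname{supp}\beta_j)$ is a compact subset of $\bO(\R)$. Choose $\chi\in\mathscr C_c^\infty(\bO(\R))$ equal to $1$ near $E\cup(-E)$.

\subsubsection{Away from the critical points}
For $\eta$ in the support of $1-\chi$ and $x$ in that of $\beta_j$, the gradient of the phase has norm at least $\langle\eta\rangle/C$, and its higher derivatives in $x$ are bounded. Each integration by parts gains a factor $\langle y\rangle/(T\langle\eta\rangle)$, and each derivative in $\eta$ costs a factor $T$. Hence for all $A$ and $n$ there is $A'$ such that
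\[\|(1-\chi)I\|_{(A)}\leq C\langle y\rangle^{A'}T^{-n}.\]
By \eqref{eq-growth}, the term $\langle U,(1-\chi)I\rangle$ is absorbed in the error.

\subsubsection{Near the critical points}
For $\eta$ in the support of $\chi$, the phase has exactly one critical point in $\bO^*(\R)$, namely $\gamma(\epsilon\eta)$. It is non-degenerate because $\gamma$ is a diffeomorphism. By \eqref{eq-euler} and the equality $\psi\circ\gamma=\phi$, the critical value is $1+\phi(\eta)$. The method of stationary phase (\cite{hormander}, Theorems 7.7.1 and 7.7.5) gives, uniformly in such $\eta$,
\[I(\eta)=T^{-N/2}e^{-i\tau(1+\phi(\eta))}h_\epsilon(y,\eta)+O(\langle y\rangle^AT^{-N/2-1}),\]
with $h_\epsilon$ bounded and independent of $T$.

On $\bO(\R)$, the distribution $U$ is the function $\Lambda(1+iy,\tau)\mathbf 1_\Omega w^{1+iy}e^{i\tau\phi}$. The two factors involving $\tau\phi$ cancel, and we obtain the formula with
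\[a_{j,\epsilon}(y)=\int_\Omega\chi(\eta)\,w(\eta)^{1+iy}h_\epsilon(y,\eta)\dd\eta.\qedhere\]
\end{proof}

\begin{lemm}\label{lem-oscillatory}
The following bounds hold with an absolute constant, for all real $a$ and $b$.
\begin{enumerate}
\item For $t\geq1$ and $b\neq0$,
\[\Bigl|\int_1^tT^{-1+ib}e^{iaT}\dd T\Bigr|\leq C(|b|^{-1}+|b|).\]
\item For $t\geq1$ and $\mu\leq-1/2$,
\[\Bigl|\int_1^tT^{\mu+ib}e^{\pm i(T\log T+aT)}\dd T\Bigr|\leq C(|\mu|+|b|).\]
\item For $0<t\leq1$, $\eta>0$ and $g\in\mathscr C^1([-1,1])$,
\[\Bigl|\int_{-t}^t\frac{g(\tau)e^{ia\tau}}{\eta+i\tau}\dd\tau\Bigr|\leq C\|g\|_{\mathscr C^1}.\]
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Where $|a|T\leq1$, replacing $e^{iaT}$ by $1$ costs at most $1$, and the remaining integral is at most $2/|b|$. Where $|a|T\geq1$, one integration by parts gives $C(1+|b|)$.

(2) On $[2^k,2^{k+1}]$, the supremum and the variation of the amplitude are at most $C(|\mu|+|b|)2^{-k/2}$. The second derivative of the phase is at least $2^{-k-1}$ in modulus. By van der Corput's lemma (\cite{stein93}, Chapter VIII), this interval contributes at most $C(|\mu|+|b|)$. For all but four values of $k$, the monotone function $\log T+1+a$ has modulus at least $1$ on the interval. The first derivative test then gives $C(|\mu|+|b|)2^{-k/2}$, which is summable.

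(3) Replacing $g$ by $g(0)$ costs $C\|g\|_{\mathscr C^1}$. For $g=1$ the integral equals
\[2\int_0^t\frac{\eta\cos a\tau}{\eta^2+\tau^2}\dd\tau+2\int_0^t\frac{\tau^2}{\eta^2+\tau^2}\,\frac{\sin a\tau}\tau\dd\tau .\]
The first term is at most $\pi$ in modulus. The second is bounded by the second mean value theorem.
\end{proof}

\section{Statement of the main theorem and applications}

\begin{theo}\label{main-theorem}
Let $(\bG,\Omega,\phi)$ be a regular datum and let $0<\theta\leq1$.
\begin{enumerate}
\item If $\theta_N\leq\theta<\theta_+$, then $\sigma_\theta$ satisfies $(\mathrm R_\theta)$.
\item If $\sigma_\theta$ satisfies $(\mathrm R_\theta)$, then $\theta_N\leq\theta\leq\theta_+$.
\item If the datum is unimodular, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sigma$ satisfies $(\mathrm R_\theta)$;
\item[(ii)] $\theta\geq\theta_N$, and $\sigma(B_\rho)\leq C\rho^{N(1-\theta)}$ for all $\rho>0$;
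\item[(iii)] $\theta\geq\theta_N$, and $\int_{\Omega\cap B_1}w^{\theta-\delta}=O(1/\delta)$ as $\delta\to0^+$.
\end{enumerate}
\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{intro-orbit}}
By Lemma \ref{lem-orbit}, the hypersurface comes from a regular datum. By Proposition \ref{prop-threshold}, assertion (1) applies to $\theta=\theta_N$. By \ref{ss-measures}, $\sigma_{\theta_N}$ is proportional to $\sigma_{\mathrm{aff}}$. \qed

Interpolating with the trivial case $p=1$, we get the scale-invariant estimates
\[\|\widehat f\|_{L^q(\sigma_{\mathrm{aff}})}\leq C\|f\|_p,\qquad1\leq p\leq p_N,\quad q=\frac{N-1}{N+1}\,p'.\]

\subsection{Proof of Theorem \ref{intro-SL}}
Let $\mathrm{GL}_n$ act on $\mathrm M_n$ by left multiplication, and take $\Omega=\{\det>0\}$ and $\phi=\frac1n\log|\det|$. The map $\nabla\phi(\xi)=\frac1n\,{}^t\xi^{-1}$ is dominant, so this is a regular datum. It is unimodular, with $w=|\det|^{-n}$, and $\sigma$ is a Haar measure on $\mathrm{SL}_n(\R)$.

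Gram--Schmidt orthogonalization shows that $\int_\Omega|\det\xi|^se^{-|\xi|^2}\dd\xi$ converges exactly for $s>-1$, and that it is then proportional to $\prod_{j=1}^n\Gamma(\frac{s+j}2)$. This product has a simple pole at $s=-1$. By homogeneity, condition (iii) thus reads $2/(n^2+1)\leq\theta\leq1/n$. With $p=2/(1+\theta)$ this is the stated range. \qed

\begin{coro}
Let $n\geq2$ and $N=n(n+1)/2$. Let $S$ be the set of real symmetric $n\times n$ matrices of a given signature with $|\det|=1$, endowed with its $\mathrm{SL}_n(\R)$-invariant measure. This measure satisfies $(\mathrm R_\theta)$ if and only if $2/(N+1)\leq\theta\leq2/(n+1)$.
\end{coro}

\begin{proof}
We use the action $\xi\mapsto g\xi\,{}^tg$ and the same function $\phi$ as above. The datum is unimodular, with $w=|\det|^{-(n+1)/2}$. In terms of eigenvalues, the Gaussian integral of $|\det|^s$ over $\Omega$ is proportional to the integral over an orthant of
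\[\prod_i|\lambda_i|^s\prod_{i<j}|\lambda_i-\lambda_j|\,e^{-|\lambda|^2}.\]
It diverges for $s\leq-1$. Each monomial of the Vandermonde determinant omits only one variable, so the integral is $O(1/(s+1))$ as $s\to-1^+$. We conclude by (3).
\end{proof}

\begin{coro}
Let $\bH\subset\mathrm{GL}_n(\C)$ be a connected algebraic group defined over $\R$ with a dense orbit in $\C^n$. Let $F$ be a real polynomial such that $F(h\xi)=\nu(h)F(\xi)$ for some character $\nu$, and such that $\det F''$ is not identically zero. Then
\[\Bigl\|\int_{\R^n}e^{i(x\cdot\xi+tF(\xi))}\,|\det F''(\xi)|^{\frac1{2n+4}}\,g(\xi)\dd\xi\Bigr\|_{L^{2+4/n}(\R^{n+1})}\leq C\|g\|_2 .\]
\end{coro}

\begin{proof}
Up to a null set, the graph of $F$ is a finite union of non-degenerate orbit hypersurfaces for the image of $\bH$ under $h\mapsto(h,\nu(h))$. Its affine surface measure is $|\det F''|^{1/(n+2)}\dd\xi$. The inequality is the dual form of \eqref{eq-AST}.
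\end{proof}

This applies for instance to determinants and Pfaffians of degree at least two.

\section{Proof of the main theorem}

\subsection{Proof of (1)}\label{proof-1}
Let $\theta_N\leq\theta<\theta_+$. By Lemma \ref{lem-denominator} we can choose a denominator with $\Lambda(\theta,0)\neq0$.

\subsubsection{The analytic family}
For every factor $a+bz+ic\tau$ of $\Lambda$, the real number $a+b\theta$ is non-zero. So $|\Lambda(\theta,\tau)|$ is bounded below for real $\tau$. Moreover
\[\frac{a+bz+ic\tau}{a+b\theta+ic\tau}=1+\frac{b(z-\theta)}{a+b\theta+ic\tau}.\]
Treating separately the factors with $c=0$, we find a polynomial $\rho(z)$ such that
\begin{equation}\label{eq-ratio}
\frac{\Lambda(z,\tau)}{\Lambda(\theta,\tau)}=\rho(z)+O\bigl(\langle z\rangle^A|\tau|^{-1}\bigr)\qquad(\tau\in\R,\ |\tau|\geq1).
\end{equation}

For $t>0$ and $0\leq\Re z\leq1$ we set
\[M_z^t=\frac z\theta\,e^{z^2-\theta^2}\int_{-t}^t\max(1,|\tau|)^{z/\theta-1}\,\frac{U(z,\tau)}{\Lambda(\theta,\tau)}\dd\tau .\]
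For fixed $t$ this is a holomorphic family of tempered distributions, bounded on the strip by \eqref{eq-growth}. We have
\begin{equation}\label{eq-Mtheta}
M_\theta^t=\mathbf 1_\Omega\,w^\theta\,\frac{2\sin t\phi}\phi .
\end{equation}
All constants below are independent of $t$.

\subsubsection{The line $\Re z=0$}\label{line-0}
Let $z=iy$ with $y\neq0$; note that $M_0^t=0$. The integral defining $M_z^t$ is the function
\[\mathbf 1_\Omega\,w^{iy}\int_{-t}^t\max(1,|\tau|)^{-1+iy/\theta}\,\frac{\Lambda(iy,\tau)}{\Lambda(\theta,\tau)}\,e^{i\tau\phi}\dd\tau .\]
The range $|\tau|\leq1$ contributes $O(\langle y\rangle^A)$. In the range $|\tau|\geq1$ we use \eqref{eq-ratio}. The error term gives an absolutely convergent integral, which is $O(\langle y\rangle^A)$. The main term is $O(\langle y\rangle^A/|y|)$ by Lemma \ref{lem-oscillatory}~(1). Taking into account the factor $ze^{z^2}$, we get
\begin{equation}\label{eq-line0}
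\|M_{iy}^t\|_\infty\leq C .
\end{equation}

\subsubsection{The line $\Re z=1$}\label{line-1}
Let $z=1+iy$. By \eqref{eq-Uhat}, the Fourier transform of the integral defining $M_z^t$ is a function, which is equal on $\Omega_j^*$ to
\[(w^*)^{iy}\int_{-t}^t\max(1,|\tau|)^{z/\theta-1}\,\frac{C_j(y,\tau)}{\Lambda(\theta,\tau)}\,e^{i\tau\psi}\dd\tau .\]
The range $|\tau|\leq1$ contributes $O(\langle y\rangle^A)$ by \ref{ss-Cj}.

Set $\mu=1/\theta-1-N/2$. The hypothesis $\theta\geq\theta_N$ means exactly that $\mu\leq-1/2$. By Proposition \ref{prop-asymptotics} and \eqref{eq-ratio}, the integrand at $\tau=\epsilon T$ with $T\geq1$ is
\[\rho(z)\,a_{j,\epsilon}(y)\,T^{\mu+iy(1/\theta-N)}\,e^{i\epsilon(T\log T+(\psi-1)T)}+O(\langle y\rangle^AT^{\mu-1}).\]
The error term is integrable on $[1,\infty)$. By Lemma \ref{lem-oscillatory}~(2), the main term contributes $O(\langle y\rangle^A)$, whatever the value of $\psi$. Hence
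\begin{equation}\label{eq-line1}
\|\widehat{M_{1+iy}^t}\|_\infty\leq C .
\end{equation}

\subsubsection{Interpolation}
For $\delta>0$, let $K_z$ be the inverse Fourier transform of $e^{-\delta|\xi|^2}M_z^t$. The function $K_z(x)$ is continuous in $(z,x)$ and holomorphic in $z$, and it is bounded when $x$ stays in a bounded set.

By \eqref{eq-line0}, convolution with $K_{iy}$ is bounded on $L^2$. The kernel $K_{1+iy}$ is the convolution of the inverse transform of $M_{1+iy}^t$ with a probability density. So by \eqref{eq-line1}, convolution with it is bounded from $L^1$ to $L^\infty$. Both bounds are uniform in $y$, $t$ and $\delta$.

Stein's interpolation theorem \cite{stein56}, applied to simple functions with bounded support, shows that convolution with $K_\theta$ is bounded from $L^p$ to $L^{p'}$ for $p=2/(1+\theta)$. The function $e^{-\delta|\xi|^2}M_\theta^t$ is integrable. Pairing $K_\theta*f$ with $f$, we get for every Schwartz function $f$
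\[\Bigl|\int|\widehat f|^2\,e^{-\delta|\xi|^2}M_\theta^t\dd\xi\Bigr|\leq C\|f\|_p^2 .\]

\subsubsection{Passing to the limit}
We average over $t\in[0,L]$. By \eqref{eq-Mtheta}, this replaces $M_\theta^t$ by $\mathbf 1_\Omega w^\theta\Phi_L(\phi)$, where
\[\Phi_L(v)=\frac{2(1-\cos Lv)}{Lv^2}\]
is the Fej\'er kernel. It is non-negative and tends to $2\pi$ times the Dirac mass as $L\to\infty$.

Let $\chi\colon\Omega\to[0,1]$ be continuous with compact support. Letting $\delta$ tend to $0$, we get
\[\int_\Omega\chi\,|\widehat f|^2\,w^\theta\,\Phi_L(\phi)\dd\xi\leq C\|f\|_p^2 .\]
Since $\phi$ is a submersion, the left-hand side tends to $2\pi\int\chi|\widehat f|^2\dd\sigma_\theta$ as $L\to\infty$. Letting $\chi$ increase to $1$ proves (1).

\subsection{Proof of (2)}\label{proof-2}
Assume that $\sigma_\theta$ satisfies $(\mathrm R_\theta)$. Taking for $\widehat f$ a bump function adapted to a parallelepiped $\Pi$, we get
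\[\sigma_\theta(\Pi)\leq C\,\mathrm{Vol}(\Pi)^{1-\theta}.\]
Apply this to a box with sides $\delta,\ldots,\delta,\delta^2$ tangent to $S$ at a fixed point (Knapp's example). We obtain $\delta^{N-1}\leq C\delta^{(N+1)(1-\theta)}$ for small $\delta$, whence $\theta\geq\theta_N$. Applying it to cubes gives
\begin{equation}\label{eq-balls}
\sigma_\theta(B_\rho)\leq C\rho^{N(1-\theta)}\qquad(\rho>0).
\end{equation}

The level set $\Omega\cap\{\phi=v\}$ is $e^vS$. By the coarea formula, homogeneity and \eqref{eq-balls},
\begin{equation}\label{eq-coarea}
\int_{\Omega\cap B_1}w^\theta e^{-\delta|\phi|}=\int_\R e^{-\delta|v|}\,e^{N(1-\theta)v}\,\sigma_\theta(B_{e^{-v}})\dd v\leq\frac C\delta
\end{equation}
for all $\delta>0$. The function $e^{\delta'|\phi|}$ is locally integrable for $\delta'$ small. So H\"older's inequality shows that $w^{\theta'}$ is integrable on $\Omega\cap B_1$ for $0\leq\theta'<\theta$. Thus $\theta\leq\theta_+$.

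\subsection{Proof of (3)}
We assume that $w=e^{-N\phi}$. We have just seen that (i) implies (ii).

\subsubsection{Proof of \textup{(ii)}$\Rightarrow$\textup{(iii)}}
The inequality \eqref{eq-coarea} used only \eqref{eq-balls}, so it holds under (ii). Let $0<\delta<\theta$. Where $\phi\leq0$ we have $w^{\theta-\delta}=w^\theta e^{-N\delta|\phi|}$, and where $\phi>0$ we have $w^{\theta-\delta}\leq1$. This gives (iii).

\subsubsection{Proof of \textup{(iii)}$\Rightarrow$\textup{(i)}}
Condition (iii) forces $\theta\leq\theta_+$. In view of (1), it remains to prove $(\mathrm R_{\theta_+})$ when (iii) holds at $\theta_+$.

We run the argument of \ref{proof-1} for every $\theta$ in the interval $[\theta_N,\theta_+)$, which is non-empty by Proposition \ref{prop-threshold}. We use throughout the denominator provided by Lemma \ref{lem-denominator}~(2), so that
\[\Lambda(\theta,\tau)=(\eta+i\tau)\,\Lambda_1(-N\theta+i\tau),\qquad\eta=N(\theta_+-\theta)>0 .\]
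We claim that the constants in \eqref{eq-line0} and \eqref{eq-line1} are independent of $\theta$.

For $|\tau|\geq1$, each monic linear factor of $\Lambda$, viewed as a polynomial in $\lambda$, has modulus at least $|\tau|$ at $\lambda=-N\theta+i\tau$. So the lower bound for $|\Lambda(\theta,\tau)|$ and the estimate \eqref{eq-ratio}, with $\rho=1$, are uniform in $\theta$. Hence so are the bounds for this range in \ref{line-0} and \ref{line-1}.

On both lines, the integral over $|\tau|\leq\min(1,t)$ has the form considered in Lemma \ref{lem-oscillatory}~(3), with
\[g(\tau)=\frac{\Lambda(iy,\tau)}{\Lambda_1(-N\theta+i\tau)}\qquad\text{or}\qquad g(\tau)=\frac{C_j(y,\tau)}{\Lambda_1(-N\theta+i\tau)} .\]
The roots of $\Lambda_1$ are real and lie outside $[-N\theta_+,0]$. Together with \ref{ss-Cj}, this gives $\|g\|_{\mathscr C^1}\leq C\langle y\rangle^A$ uniformly in $\theta$, and the claim follows.

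We thus have $\int|\widehat f|^2\dd\sigma\leq C\|f\|^2_{2/(1+\theta)}$ for all $\theta\in[\theta_N,\theta_+)$, with a single constant $C$. Letting $\theta$ tend to $\theta_+$ gives (i). \qed

\end{document}
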